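\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}_\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{prop}[theo]{\bf Proposition}
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}

\title[Closed ideals of continuous Dirichlet functions]{Closed ideals in algebras of Dirichlet functions with a given modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus of continuity $\omega$, we describe the closed ideals of $\cD\cap\lip_\omega$, and those of $\cD\cap A(\D)$, in terms of the invariant subspaces of the Dirichlet space $\cD$. We prove that they are all standard if and only if $\omega(t)=O(\log^{-\beta}(1/t))$ for some $\beta>0$.
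\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ the unit circle, with normalized Lebesgue measures $dA$ and $dm$. An analytic function $f$ on $\D$ belongs to the Dirichlet space $\cD$ when $D(f):=\int_\D|f'|^2dA$ is finite, and we put $\|f\|_\cD^2:=\|f\|_{H^2}^2+D(f)$.

By a \emph{modulus} we mean a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)/t$ is nonincreasing and tends to $\infty$ as $t\to0$. Let $\lip_\omega$ be the set of functions $f$ in the disk algebra $A(\D)$ for which
$$|f(z)-f(w)|=o(\omega(|z-w|))\qquad(|z-w|\to0).$$
We study the Banach algebra $\cA:=\cD\cap\lip_\omega$, normed by
$$\|f\|_{\cA}:=\|f\|_\infty+\sup_{z\ne w}\frac{|f(z)-f(w)|}{\omega(|z-w|)}+D^{1/2}(f).$$
The modulus $\omega\equiv1$ is allowed, and gives $\cD\cap A(\D)$.

We write $f=U_fO_f$ for the inner--outer factorization, with $O_f(0)>0$, and $E_f$ for the set of zeros of $f$ on $\T$. Given a nonzero closed ideal $\cI$ of $\cA$, let $E_\cI:=\bigcap_{f\in\cI}E_f$ and let $U_\cI$ be the greatest common divisor of the $U_f$, $f\in\cI\setminus\{0\}$. Set
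$$\cJ(E):=\{f\in\cA: f_{|E}=0\},\qquad \cJ(E,U):=\cJ(E)\cap UH^\infty .$$
The ideal $\cI$ is \emph{standard} if $\cI=\cJ(E_\cI,U_\cI)$.

Closed ideals are standard in $A(\D)$ by the Beurling--Rudin theorem, in $\{f:f'\in H^2\}$ by Korenblum \cite{Kor}, and in the little H\"older algebras by Matheson \cite{Mat} and Shamoyan. Bouya \cite{Bou1} proved the same for $\cA$ when $\omega(t)=t^\alpha$, $0<\alpha\le1/2$. Keeping the H\"older condition, Bahajji-El Idrissi and El-Fallah \cite{BE} replaced $\cD$ by superharmonically weighted Dirichlet spaces, and Bahajji-El Idrissi and El Azhar \cite{BA} replaced it by Besov spaces. For $\lip_\omega$ alone, Bouya \cite{Bou2} obtained standardness under a regularity condition which allows very slowly decaying $\omega$. In the opposite direction, Chen, Fang and Guo \cite{CFG} recently disproved the Brown--Shields conjecture. Malman \cite{Mal} then found a Carleson set of capacity zero on which no cyclic H\"older function of $\cD$ can vanish. Combined with a theorem of Brown and Cohn \cite{BC}, his example shows that $\cD\cap A(\D)$ has non-standard closed ideals.

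In this paper we treat all moduli, for the classical space $\cD$. Denote by $[\cI]$ the closure of $\cI$ in $\cD$.

\begin{theo}\label{main1}
Let $\omega$ be any modulus. If $\cI$ is a nonzero closed ideal of $\cA$, then
$$\cI=\big\{f\in\cA:\ f_{|E_\cI}=0\ \text{ and }\ f\in[\cI]\big\}.$$
Thus the closed ideals of $\cA$ are exactly the sets $\mathcal M\cap\cJ(E)$, where $\mathcal M$ is a closed shift-invariant subspace of $\cD$ and $E\subset\T$ is closed.
\end{theo}

The subspaces $\mathcal M$ have been represented by Richter and Sundberg \cite{RS} by means of their extremal functions. Our second theorem says exactly when the condition $f\in[\cI]$ can be replaced by divisibility by $U_\cI$. Write $d(z,E)$ for the Euclidean distance from $z$ to $E$. A closed set $E\subset\T$ is a \emph{Carleson set} if it is empty or $\log d(\cdot,E)\in L^1(\T)$.

\begin{theo}\label{main2}
For any modulus $\omega$, the following are equivalent.
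\begin{enumerate}
\item Every nonzero closed ideal of $\cA$ is standard.
\item $E_f$ is a Carleson set for every $f\in\cA\setminus\{0\}$.
\item There is $\beta>0$ such that $\omega(t)=O(\log^{-\beta}(1/t))$ as $t\to0$.
\end{enumerate}
If {\rm(3)} fails, some outer function of class $C^\infty(\overline\D)$ generates a non-standard closed ideal.
\end{theo}

For example, if $\omega(t)=1/\log\log(1/t)$ near $0$, the closed ideals of $\lip_\omega$ are all standard by \cite{Bou2}, while those of $\cD\cap\lip_\omega$ are not.

Zero sets need not be Carleson sets here, so we do not use the resolvent method. Its place is taken by the following domination principle. It is modelled on the results of \cite{RS} about powers and domination in $\cD$.

\begin{theo}\label{dom}
Let $\cI$ be a nonzero closed ideal of $\cA$ with $E_\cI\neq\emptyset$, and let $g\in\cJ(E_\cI,U_\cI)$. Let $\Delta$ be a finite, possibly empty, union of components of $\T\setminus E_\cI$. If
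$$|g|^N\le C|f|\quad\text{on }\T\setminus\Delta$$
for some $f\in\cI\setminus\{0\}$ and some integer $N\geq1$, then $g\in\cI$.
\end{theo}

\section{Approximation of functions in $\cA$}

We first fix notation and recall some classical facts. Derivatives on $\T$ are taken with respect to arc length, and $B(\zeta,\delta):=\{\xi\in\T:|\xi-\zeta|\le\delta\}$. For $f\in H^2$, the Douglas formula reads
$$D(f)=\iint_{\T^2}\frac{|f(\xi)-f(\zeta)|^2}{|\xi-\zeta|^2}\,dm(\xi)dm(\zeta),$$
and we use it to define $D(f)$ for any function on $\T$. For $v\ge0$ put
$$\cE(v):=\iint_{\T^2}\frac{k(v(\xi),v(\zeta))}{|\xi-\zeta|^2}\,dm(\xi)dm(\zeta),\qquad k(s,t):=(s-t)\log\frac st .$$
If $f\in H^2\setminus\{0\}$ has zeros $z_n$ and singular measure $\mu_f$, Carleson's formula \cite{Car,EKMR} states that
\begin{equation}\label{carl}
D(f)=\frac12\cE(|f|^2)+\int_\T|f(\zeta)|^2\Big(\sum_n\frac{1-|z_n|^2}{|\zeta-z_n|^2}+\int_\T\frac{2\,d\mu_f(\xi)}{|\zeta-\xi|^2}\Big)dm(\zeta).
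\end{equation}
For an outer function $F$ and $\Gamma\subset\T$, let $F_\Gamma$ be the outer function with modulus $|F|$ on $\Gamma$ and $1$ elsewhere, with $F_\Gamma(0)>0$. If $h$ is outer and $|h|=1$ on an open arc containing $\zeta$, then $h$ is analytic at $\zeta$ and
\begin{equation}\label{unim}
|h'(\zeta)|\le2\int_\T\frac{\big|\log|h(\xi)|\big|}{|\xi-\zeta|^2}\,dm(\xi).
\end{equation}

A \emph{gauge} is a continuous, concave, strictly increasing function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$ and $\sigma=o(\omega)$ at $0$. We say that $f$ \emph{has gauge $\sigma$} on a set if $|f(z)-f(w)|\le\sigma(|z-w|)$ there. Every $f\in\lip_\omega$ has a gauge, namely $t$ plus the least concave majorant of its modulus of continuity. By Tamrazov's theorem \cite{Tam}, a function of $A(\D)$ with gauge $\sigma$ on $\T$ has gauge $C\sigma$ on $\overline\D$, where $C$ is absolute.

Call a subset of $H^\infty$ \emph{tame} if $\|f\|_\infty+D(f)$ is bounded on it and the boundary functions of its members, corrected on null sets, have a common gauge on $\T$. Tame sets are contained in $\cA$, and the product of two tame sets is tame. The next lemma is the usual limiting argument of \cite{Mat,Bou1}.

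\begin{lem}\label{tame}
Every tame sequence has a subsequence converging uniformly on $\overline\D$ to some $f\in\cA$. This $f$ belongs to each closed subspace of $\cA$ containing the sequence.
\end{lem}

\begin{proof}
Take a uniformly convergent subsequence $f_n\to f$ by the Arzel\`a--Ascoli theorem. It converges in $\lip_\omega$, since
$$\sup_{0<t\le2}\frac{\min\{C\sigma(t),\,2\|f_n-f\|_\infty\}}{\omega(t)}\longrightarrow0 .$$
It also converges weakly in $\cD$. By Mazur's theorem, suitable convex combinations of its tails converge to $f$ in $\cA$.
\end{proof}

The dilations of a function of $\cA$ form a tame set, so polynomials are dense in $\cA$. Hence the maximal ideal space of $\cA$ is $\overline\D$. Also, for finite $P\subset\T$, the polynomials vanishing on $P$ are dense in $\cJ(P)$.

\begin{lem}\label{mult}
Let $r:\T\to[0,1]$ be $\frac12$-Lipschitz and positive a.e. Let $g$ have gauge $\sigma$ on $\T$, with $|g|\le M\sigma(r)$. Let $h$ be $C^1$ on $\{r>0\}$ and zero elsewhere, with $|h|\le M$ and $|h'|\le M/r$. Then $gh$ has gauge $C_M\sigma$ on $\T$, and
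$$D(gh)\le C_M\Big(D(g)+\int_\T\frac{|g|^2}{r}\,dm\Big).$$
\end{lem}

\begin{proof}
We have $r\ge r(\zeta)/2$ on $B(\zeta,r(\zeta))$, and therefore
$$|(gh)(\xi)-(gh)(\zeta)|\le M|g(\xi)-g(\zeta)|+C_M|g(\zeta)|\min\Big\{1,\frac{|\xi-\zeta|}{r(\zeta)}\Big\}.$$
The first claim follows from $\sigma(r)\min\{1,t/r\}\le\sigma(t)$. The second follows by integration.
\end{proof}

The functions $F_\Gamma$ come from Korenblum's method \cite{Kor}. We need only the following easy fact about them.

\begin{lem}\label{kor}
Fix an outer function $F\in\cA$, a tame set $\cG$ and $M>0$. Consider all products $GF_\Gamma$, where $G\in\cG$ satisfies $|G|\le Md(\cdot,X)^2$ on $\T$ for some nonempty closed null set $X\subset\T$, and $\Gamma$ is a union of components of $\T\setminus X$. These products form a tame set.
\end{lem}

\begin{proof}
We may assume $F(0)>0$. With $\Gamma':=\T\setminus(X\cup\Gamma)$, we have a.e.
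$$GF_\Gamma=G\cdot(F_\Gamma1_{\Gamma'})+GF\cdot(F_{\Gamma'}^{-1}1_\Gamma).$$
By \eqref{unim}, Lemma \ref{mult} applies to both terms with $r=d(\cdot,X)^2/8$, and $|G|^2/r$ is uniformly bounded.
\end{proof}

Let $\cV_M$ be the set of functions $v:\T\to[0,1]$ with $\log v\in L^1$ and $\cE(v)\le M$. The main technical result is the following. It is proved in Section \ref{sec:tech}.

\begin{theo}\label{tech}
{\rm(a)} Let $\cG$ be a tame set of nonzero functions, each having a zero on $\T$. Then the quotients $g/\theta$, where $g\in\cG$ and $\theta$ is an inner divisor of $U_g$, form a tame set.

In {\rm(b)--(d)}, fix $g\in\cA\setminus\{0\}$ with $\|g\|_\infty\le1$ and $E_g\ne\emptyset$.

{\rm(b)} For each integer $N\geq 1$ there are outer functions $h_\eps\in\cA$, $\eps>0$, such that $|h_\eps|\le C_\eps|g|^N$ on $\T$, the set $\{gh_\eps^2\}$ is tame, and $h_\eps\to1$ in $\D$ as $\eps\to0$.

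{\rm(c)} There is a positive linear operator $T$ on $L^\infty(\T)$ such that $Tv$ is continuous off $E_g$ and
\begin{equation}\label{Tprop}
T(|g|^2)\ge|g|^2/4,\qquad|Tv(\zeta)|\le C_\zeta\|v\|_{L^1}\quad(\zeta\notin E_g).
\end{equation}
For $v\in\cV_M$ there is an outer function $H[v]$, positive at $0$, with $|H[v]|^2=Tv$. For each $M$, the set $\{gH[v]^5:v\in\cV_M\}$ is tame.

{\rm(d)} Let $F\in\cA$ be outer with $\|F\|_\infty\le1$, let $H=H[|F|^2]$, and let $E\subset E_g$ be closed and nonempty. The functions $gH^4H_\Delta F_{\T\setminus\Delta}$, where $\Delta$ is a union of components of $\T\setminus E$, form a tame set.
\end{theo}

Part (a) is a uniform version of the F-property of Shirokov \cite{Shi} and Carleson \cite{Car}; see also \cite{Bou2}.

For a nonzero closed ideal $\cI$ and $g\in\cA$, put $\cI_g:=\{a\in\cA:ag\in\cI\}$. This is a closed ideal containing $\cI$.

\begin{lem}\label{interior}
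If $U_\cI$ divides $g$, the members of $\cI_g$ have no common zero in $\D$. In particular, $\cI$ is standard when $E_\cI=\emptyset$.
\end{lem}

\begin{proof}
Given $\lambda\in\D$, choose $f\in\cI$ whose order of vanishing $n$ at $\lambda$ is minimal. Then $a=f/(z-\lambda)^n$ satisfies $a(\lambda)\neq0$ and $ag=f\cdot g/(z-\lambda)^n\in\cI$. If $E_\cI=\emptyset$, it follows that $\cI_g$ lies in no maximal ideal, so $g\in\cI$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dom}]
Write $E=E_\cI$ and $U=U_\cI$. We may assume $g\ne0$ and $\|g\|_\infty\le1$.

\emph{Step 1: the case where $\Delta=\emptyset$ and $U_f$ divides $g$.} Take $h_\eps$ from Theorem \ref{tech}(b), and put $a=gh_\eps$, $b=h_\eps$. Then $|a|,|b|\le C_\eps|f|$ on $\T$, and $q:=ab/f\in H^\infty$. Let the indices $1,2$ denote values at two points of $\T$, labelled so that $|f_1|\ge|f_2|>0$. The identity
$$q_1-q_2=\frac{b_1}{f_1}(a_1-a_2)+\frac{a_2}{f_1}(b_1-b_2)+\frac{a_2b_2}{f_1f_2}(f_2-f_1)$$
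has bounded coefficients, so $q\in\cA$. Hence $gh_\eps^2=qf\in\cI$, and Lemma \ref{tame} gives $g\in\cI$.

\emph{Step 2: if $u\in\cI\setminus\{0\}$, $B$ is a Blaschke product and $UB$ divides $u$, then $u/B\in\cI$.} If $B$ has degree one, then $B\in\cI_{u/B}$. By Lemma \ref{interior} this ideal has no common zero, so $u/B\in\cI$. Finite products follow by induction. Infinite products follow from Theorem \ref{tech}(a) and Lemma \ref{tame}.

\emph{Step 3: $UO_f\in\cI$.} We average as in the Frostman--Rudin theorem \cite{Rud}. Let $f_1\in\cI\setminus\{0\}$, let $\theta=\gcd(U_f,U_{f_1})$, and put $\varphi=f/\theta$, $\psi=f_1/\theta$. For $0<\delta<1$, the mean of $\log|\varphi+c\psi|$ over the circle $|c|=\delta$ is
$$s:=\log\max\{|\varphi|,\delta|\psi|\}.$$
The least harmonic majorant of $s$ is the Poisson integral of a real measure $\nu$, and
$$\nu\ge\log|\varphi|\,m-\mu_\varphi,\qquad\nu\ge\log|\delta\psi|\,m-\mu_\psi .$$
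Since $\mu_\varphi\perp\mu_\psi$, we get $\nu\ge s\,m$. Thus $\lim_{\rho\uparrow1}\int s(\rho\zeta)\,dm=\nu(\T)\ge\int s\,dm$. On the other hand, every $u\in H^\infty\setminus\{0\}$ satisfies
$$\mu_u(\T)=\int_\T\log|u|\,dm-\lim_{\rho\uparrow1}\int_\T\log|u(\rho\zeta)|\,dm(\zeta).$$
By Fubini's theorem and monotone convergence, $\varphi+c\psi$ has no singular factor for almost every $c$ with $|c|=\delta$. As $s\ge\log|\varphi|$, we can choose such a $c$ for which also $\int\log|\varphi+c\psi|\,dm\ge\int\log|\varphi|\,dm$.

Let $O_\delta$ be the outer factor of $f+cf_1$, so that $O_\delta(0)\ge O_f(0)$. By Step 2, $\theta O_\delta\in\cI$. These functions form a tame set by Theorem \ref{tech}(a). A uniform limit along a sequence $\delta\to0$ has the form $\theta O$, with $O\in H^\infty$, $|O|=|f|$ a.e.\ and $O(0)\ge O_f(0)$. This forces $O=O_f$, and so $\theta O_f\in\cI$.

Now repeat the argument along a dense sequence $(f_n)$ in $\cI\setminus\{0\}$. We obtain $\theta_nO_f\in\cI$, where $\theta_n=\gcd(U_f,U_{f_1},\dots,U_{f_n})$. Suitably normalized, $\theta_n\to U$ in $\D$. Theorem \ref{tech}(a) and Lemma \ref{tame} give $UO_f\in\cI$.

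Step 1, applied to $UO_f$, now proves the theorem when $\Delta=\emptyset$.

\emph{Step 4: the general case.} We shrink the arcs, as in \cite[Lemma 3.4]{Bou2}. Let $F=O_f$. Let $\Delta_\eps$ be obtained by shortening each arc of $\Delta$ by $\eps$ at both ends, and let $p_\eps$ be the monic polynomial whose zeros are the new endpoints. By Lemma \ref{kor}, the functions
$$A_\eps:=p_\eps^2F_{\Delta_\eps},\qquad B_\eps:=p_\eps^2F_{\T\setminus\Delta_\eps}$$
form a tame set. We have $gA_\eps B_\eps=p_\eps^4\,(g/U)\,UF\in\cI$. Since $A_\eps$ has no zero in $\D\cup E$, it is invertible modulo $\cI$. Hence $gB_\eps\in\cI$, and in the limit $gp_0^2F_{\T\setminus\Delta}\in\cI$.

Let $P\subset E$ be the set of endpoints of the arcs of $\Delta$, and let $p=\prod_{a\in P}(z-a)$. The zeros of $p_0$ lie in $P$ and are at most double. So $|pg|^{N+4}\le C|gp_0^2F_{\T\setminus\Delta}|$ on $\T$, and the case $\Delta=\emptyset$ gives $pg\in\cI$. The closed ideal $\cI_g$ contains $p$, hence $\cJ(P)$, hence $g$. Thus $g^2\in\cI$, and the case $\Delta=\emptyset$ gives $g\in\cI$.
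\end{proof}

\section{Structure of the closed ideals}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Polynomials are dense in $\cA$ and $\|\cdot\|_\cD\le\|\cdot\|_{\cA}$, so each set $\mathcal M\cap\cJ(E)$ is a closed ideal, and $[\cI]$ is shift-invariant. Let $E=E_\cI$ and $g\in[\cI]\cap\cJ(E)$, with $0<\|g\|_\infty\le1$. We must show that $g\in\cI$. Clearly $U_\cI$ divides $g$. By Lemma \ref{interior} we may assume $E\ne\emptyset$. Let $T$ be associated with $g$ by Theorem \ref{tech}(c).

We first claim that
\begin{equation}\label{claim}
gH[|f|^2]^5\in\cI\qquad(f\in\cI,\ 0<\|f\|_\infty\le1).
\end{equation}
Let $F=O_f$ and $H=H[|f|^2]$. Let $\Delta_n$ be finite unions of components increasing to $\T\setminus E$. By Theorem \ref{tech}(d), the sequence $G_n=gH^4H_{\Delta_n}F_{\T\setminus\Delta_n}$ is tame. It lies in $\cJ(E,U_\cI)$, and $|G_n|\le C|f|$ off $\Delta_n$. Hence $G_n\in\cI$ by Theorem \ref{dom}. Since $G_n\to gH^5$ in $\D$, Lemma \ref{tame} gives \eqref{claim}.

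Now choose $f_n\in\cI\setminus\{0\}$ tending to $g$ in $\cD$, and put $v_n=\min\{1,|f_n|^2\}$. We have $\cE(v_n)\le\cE(|f_n|^2)\le2D(f_n)$, so the sequence $gH[v_n]^5$ is tame. By positivity of $T$, its $n$th term is dominated on $\T$ by a constant multiple of the function \eqref{claim} built from $f_n/\|f_n\|_\infty$. It therefore belongs to $\cI$ by Theorem \ref{dom}. A subsequence converges uniformly to some $G\in\cI$. Since $v_n\to|g|^2$ in $L^1$, \eqref{Tprop} gives
$$|G|=|g|\,\big(T(|g|^2)\big)^{5/2}\ge|g|^6/32\quad\text{on }\T\setminus E_g .$$
A last application of Theorem \ref{dom} shows that $g\in\cI$.
\end{proof}

The next result, together with Lemma \ref{interior}, proves that (3) implies (1) and (2) in Theorem \ref{main2}.

\begin{prop}\label{loghol}
Let $\omega$ be any modulus. Suppose that $g\in\cA\setminus\{0\}$ satisfies, for some $\beta>0$,
\begin{equation}\label{lh}
|g(\xi)-g(\zeta)|\le C\log^{-\beta}\frac4{|\xi-\zeta|}\qquad(\xi,\zeta\in\T).
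\end{equation}
Then $E_g$ is a Carleson set. Moreover, $g\in\cI$ for every nonzero closed ideal $\cI$ such that $g\in\cJ(E_\cI,U_\cI)$.
\end{prop}

\begin{proof}
Assume $\|g\|_\infty\le1$. Let $E\subset E_g$ be closed and nonempty, and write $d=d(\cdot,E)$. Let $\gamma_j=(a_j,b_j)$ be the components of $\T\setminus E$, and let $s_j=\sup_{\gamma_j}|g|$. Let $Q_j$ be the part of the Douglas integral of $g$ over $\gamma_j\times\gamma_j$.

Given $\zeta\in\overline{\gamma_j}$, bisect repeatedly to obtain arcs $\overline{\gamma_j}=J_0\supset J_1\supset\cdots$ containing $\zeta$. By the Cauchy--Schwarz inequality, the means of $g$ over $J_i$ and $J_{i+1}$ differ by at most $CQ_j^{1/2}$. By \eqref{lh}, the mean over $J_n$ differs from $g(\zeta)$ by at most $Cn^{-\beta}$. Comparing $\zeta$ with $a_j$, we get
$$s_j\le C\big(nQ_j^{1/2}+n^{-\beta}\big)\qquad(n\ge1).$$
Optimizing in $n$ gives $s_j^{2+2/\beta}\le CQ_j$. Fix an integer $N\ge2+2/\beta$. Then $\sum_js_j^N\le CD(g)$. Since $N\beta>1$, we also have
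\begin{equation}\label{hardy}
\int_\T\frac{|g|^{2N}}d\,dm\le C\sum_js_j^N\int_0^2\frac{dt}{t\log^{N\beta}(4/t)}<\infty .
\end{equation}
Define
$$K(z):=\sum_js_j^N\big((1-\bar a_jz)^{-1/2}+(1-\bar b_jz)^{-1/2}\big).$$
Each of the square roots has argument in $[-\pi/4,\pi/4]$. Hence $\operatorname{Re}K\geq0$, and on $\T\setminus E$
$$|K'|\le\frac{C\operatorname{Re}K}{d},\qquad\operatorname{Re}K\ge\frac{|g|^N}{\sqrt{2d}} .$$
So $(1+\eps K)^{-1}$ is bounded by $1$ and its derivative on $\T\setminus E$ is bounded by $C/d$, uniformly in $\eps>0$. By \eqref{hardy} and Lemma \ref{mult} with $r=d/2$, the functions $G_\eps:=g^N/(1+\eps K)$ form a tame set. They satisfy
$$|G_\eps|\le\eps^{-1}\sqrt{2d}\quad\text{on }\T .$$
Since $\log|G_\eps|\in L^1$, the choice $E=E_g$ proves the first assertion.

For the second, we may assume $E_\cI\neq\emptyset$ and take $E=E_\cI$. Let $f\in\cI\setminus\{0\}$, $F=O_f$ and $\Gamma_n=\bigcup_{j>n}\gamma_j$. For fixed $\eps$, the sequence $G_\eps^4F_{\Gamma_n}$ is tame by Lemma \ref{kor}, and it lies in $\cI$ by Theorem \ref{dom}. Letting $n\to\infty$ and then $\eps\to0$, we get $G_\eps^4\in\cI$ and $g^{4N}\in\cI$. Theorem \ref{dom} gives $g\in\cI$.
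\end{proof}

\begin{rem}\rm
Take $\omega\equiv1$. If $f\in\cD\cap A(\D)$ is outer, then the invariant subspace of $\cD$ generated by $f$ contains every $g\in\cD\cap A(\D)$ which satisfies \eqref{lh} and vanishes on $E_f$. Thus, for outer functions satisfying \eqref{lh}, the invariant subspace depends only on the zero set.
\end{rem}

\section{Non-standard ideals}

In this section we suppose that condition (3) of Theorem \ref{main2} fails, that is,
\begin{equation}\label{fail}
\limsup_{t\to0}\,\omega(t)\log^\beta(1/t)=\infty\qquad\text{for every }\beta>0 .
\end{equation}
For a nonempty finite set $P\subset\T$, a number $\tau>0$ and a large integer $N$, define
$$\ell=\ell_N:=\frac{4\pi\tau}{\log N},\qquad P^{(N)}:=\{ae^{ij\ell/N}:a\in P,\ 0\le j<N\}.$$
This subdivision is essentially the one used by Malman \cite{Mal}, following \cite{CFG}. The idea that such clusters imitate a point mass is due to Chen, Fang and Guo \cite{CFG}. The additional point is the next lemma: under \eqref{fail}, the new zeros cost arbitrarily little in $\cA$.

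\begin{lem}\label{cheap}
If $g\in\cJ(P)$, then $\liminf_{N\to\infty}\operatorname{dist}_{\cA}(g,\cJ(P^{(N)}))=0$.
\end{lem}

\begin{proof}
Let $p=\prod_{a\in P}(z-a)$. By Theorem \ref{dom}, the closed ideal generated by $p^2$ contains $p$, so it equals $\cJ(P)$. We may therefore assume that $g$ is a polynomial divisible by $p^2$. For $\eps>0$ put
$$V(z):=\exp\Big(-\sum_{a\in P}\frac{\eps}{1+\ell-\bar az}\Big).$$
On $\overline\D$ we have $|V-1|\le C\eps/d(z,P)$ and $|V'|\le C\eps/d(z,P)^2$. So $g(V-1)$ and its derivative are $O(\eps)$, and
\begin{equation}\label{damp}
\|gV-g\|_{\cA}\le C\eps,
\end{equation}
with $C$ independent of $N$ and $\eps$. If $b\in\T$ and $|b-a|\le\ell$, then $\operatorname{Re}(1+\ell-\bar ab)^{-1}\ge1/(4\ell)$. Hence $|V|\le N^{-2\beta}$ on $P^{(N)}$, where $\beta:=\eps/(32\pi\tau)$.

Let $t>0$ be small and take $N=\lfloor\log^{1/2}(1/t)\rfloor$. For $b\in P^{(N)}$ define
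$$L_b(z):=\frac{\log(1+t-\bar bz)}{\log t}.$$
Then $L_b(b)=1$. On $\overline\D$ we have $\max\{t,|z-b|\}\le|1+t-\bar bz|\le3$, which gives
$$|L_b|\le C,\qquad|L_b'|\le\frac1{tN^2},\qquad|L_b(z)|\le\frac{C\log N}{N^2}\ \text{ if }|z-b|\ge N^{-2}.$$
Moreover $D(L_b)=\log^{-2}(1/t)\sum_{n\geq1}(1+t)^{-2n}/n\le C/N^2$.

For large $N$, the $N\,\#P$ points of $P^{(N)}$ are more than $2N^{-2}$ apart. Hence $\sum_b|L_b|\le C$, and the off-diagonal row sums of the matrix $(|L_b(b')|)$ tend to $0$. So there is $R=\sum_bc_bL_b$ with $R=gV$ on $P^{(N)}$ and $\max_b|c_b|\le CN^{-2\beta}$. It satisfies
$$\|R\|_\infty+t\|R'\|_\infty+D^{1/2}(R)\le CN^{-2\beta}.$$
Since $\min\{1,s/t\}\le\omega(s)/\omega(t)$ for all $s>0$, we obtain
$$\|R\|_{\cA}\le C\log^{-\beta}(1/t)\Big(1+\frac1{\omega(t)}\Big).$$
By \eqref{fail}, this tends to $0$ along a sequence $t\to0$. As $gV-R\in\cJ(P^{(N)})$ and $\eps$ is arbitrary, the lemma follows from \eqref{damp}.
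\end{proof}

Let $S_{P,\tau}$ be the singular inner function with mass $\tau$ at each point of $P$, and set
$$\Lambda(P,\tau):=\sup\{|G(0)|:G\in\cD\cap S_{P,\tau}H^2,\ \|G\|_\cD\le1\}.$$

\begin{lem}\label{atom}
$\limsup_{N\to\infty}\Lambda(P^{(N)},\ell_N/N)\le\Lambda(P,\tau)$.
\end{lem}

\begin{proof}
Let $G_N$ be divisible by $S_{P^{(N)},\ell/N}$, with $\|G_N\|_\cD\le1$. Each point of the arc $J_a=\{ae^{is}:0\le s\le\ell\}$ is within $\ell/N$ of $P^{(N)}$. So \eqref{carl} gives $(2N/\ell)\int_{J_a}|G_N|^2dm\le1$. In other words, the mean of $|G_N|^2$ on $J_a$ is at most $\pi/N$. By Jensen's inequality,
$$\int_{J_a}\log^+\frac1{|G_N|}\,dm\ge\frac{\ell}{4\pi}\log\frac N\pi=\tau+o(1).$$
Let $W_N$ be the outer function with modulus $\max\{1,|G_N|\}$. These functions are bounded in $H^2$. Since $J_a$ shrinks to $a$, the Poisson inequality for $\log|G_N|$ gives, for each fixed $z\in\D$,
$$|G_N(z)|\le(1+o(1))\,|W_N(z)|\,|S_{P,\tau}(z)| .$$
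Consequently every weak limit point of $(G_N)$ in $\cD$ is divisible by $S_{P,\tau}$. It has norm at most $1$, and the lemma follows.
\end{proof}

Finally put $\Ent(P):=\sum_\gamma|\gamma|\log(2e/|\gamma|)$, where $\gamma$ runs over the components of $\T\setminus P$ and $|\gamma|$ is arc length. This is the integral, in arc length, of the logarithm of the reciprocal arc distance to $P$. Passing to $P^{(N)}$ shortens each old arc by less than $\ell$ and creates $(N-1)\#P$ arcs of length $\ell/N$. Thus
\begin{equation}\label{ent}
\lim_{N\to\infty}\Ent(P^{(N)})=\Ent(P)+4\pi\tau\,\#P .
\end{equation}

\begin{proof}[\bf End of the proof of Theorem \ref{main2}]
We show that (1) and (2) fail under \eqref{fail}. Start with $P_0=\{1\}$, $\tau_0=3$ and $g_0=1-z$, so that $\Lambda(P_0,\tau_0)\le e^{-3}<1/10$. Given $P_n$, $\tau_n$ and $g_n\in\cJ(P_n)$, write $\mu_n=\tau_n\#P_n$. Put $P_{n+1}=P_n^{(N)}$ and $\tau_{n+1}=\ell_N/N$, both formed with $\tau=\tau_n$. By Lemmas \ref{cheap} and \ref{atom} and by \eqref{ent}, we can choose $N$ and $g_{n+1}\in\cJ(P_{n+1})$ so that
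\begin{gather*}
\|g_{n+1}-g_n\|_{\cA}\le\frac{2^{-n}}{20},\qquad\Lambda(P_{n+1},\tau_{n+1})<\frac1{10},\\
\mu_{n+1}\le2^{-n},\qquad\Ent(P_{n+1})\le\Ent(P_n)+8\pi\mu_n .
\end{gather*}
The sets $P_n$ increase and $\Ent(P_n)$ is bounded. By monotone convergence, $E:=\overline{\bigcup_nP_n}$ is a Carleson set. By \cite{TW}, there is an outer function $f\in C^\infty(\overline\D)$ with $E_f=E$. The closed ideal $\cI$ generated by $f$ has $E_\cI=E$ and $U_\cI=1$.

Let $G$ be a polynomial multiple of $f$. It is Lipschitz and vanishes on $P_n$, so \eqref{carl} gives $\|GS_{P_n,\tau_n}\|_\cD^2\le\|G\|_\cD^2+C_G\mu_n$. Hence
$$e^{-\mu_n}|G(0)|\le\tfrac1{10}\big(\|G\|_\cD^2+C_G\mu_n\big)^{1/2}.$$
Letting $n\to\infty$ and using density, we get $|G(0)|\le\|G\|_\cD/10$ for all $G\in\cI$. But $g=\lim g_n$ belongs to $\cJ(E)$ and satisfies $|g(0)|\ge9/10$ and $\|g\|_\cD\le\sqrt3+1/10<2$. So $g\notin\cI$, and $\cI$ is not standard.

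To disprove (2), start again from $P_0$ and $g_0$, but use $\tau=1$ at every stage. By Lemma \ref{cheap} and \eqref{ent}, we can arrange that $\|g_{n+1}-g_n\|_{\cA}\le2^{-n}/20$ and $\Ent(P_{n+1})\ge\Ent(P_n)+1$. The limit $g$ is nonzero and vanishes on every $P_n$. Hence $E_g$ is not a Carleson set.
\end{proof}

\section{Proof of Theorem \ref{tech}}\label{sec:tech}

We attach to $g$ a length $r(\zeta)$ on which $g$ is nearly constant, and we take for $T$ the operator of averaging at that length.

\subsection{The scale of a function}

The estimates below are of the kind used by Shirokov \cite{Shi} to prove the F-property.

\begin{lem}\label{scale}
Let $g\in\cA\setminus\{0\}$ have gauge $\sigma$ on $\overline\D$, and let $E_g\ne\emptyset$. There is a $\frac12$-Lipschitz function $r:\T\to[0,\frac12]$ which vanishes exactly on $E_g$, is smooth elsewhere with $|r''|\le C/r$, and has the following properties at each $\zeta\notin E_g$:
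\begin{gather}
2\sigma(r(\zeta))\le|g(\zeta)|\le C\sigma(r(\zeta)),\label{s1}\\
\int_{|\xi-\zeta|>r(\zeta)}\frac{\big|\log|g(\xi)/g(\zeta)|\big|}{|\xi-\zeta|^2}\,dm(\xi)\le\frac C{r(\zeta)},\label{s2}\\
|\theta'(\zeta)|\le C/r(\zeta)\quad\text{for every inner divisor $\theta$ of $U_g$}.\label{s3}
\end{gather}
The constants are absolute.
\end{lem}

\begin{proof}
The compact set $Y=\{z\in\overline\D:|g(z)|\le3\sigma(1-|z|)\}$ contains $0$, and $Y\cap\T=E_g$. Let $\delta=d(\zeta,Y)$. Comparing $\zeta$ with a nearest point of $Y$ gives $|g(\zeta)|\le4\sigma(\delta)$. Comparing it with the points $(1-s)\zeta\notin Y$, $s<\delta$, gives $|g(\zeta)|\ge2\sigma(\delta)$.

The regularized distance to $Y$ \cite[Chapter VI, Theorem 2]{St} is comparable to $d(\cdot,Y)$ and smooth off $Y$, with derivatives of order $j$ bounded by $C_jd(\cdot,Y)^{1-j}$. Let $r$ be the restriction to $\T$ of a small constant multiple of it. Then $r$ has the stated regularity, and \eqref{s1} holds.

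Write $r=r(\zeta)$, and let $z\in\D$ with $|z-\zeta|\le r$. By \eqref{s1} and the concavity of $\sigma$, we have $|g(z)|\ge|g(\zeta)|/2$ and
$$\Big|\frac{g(\xi)}{g(\zeta)}\Big|\le2+\frac{|\xi-\zeta|}r\le\sqrt2\,\Big|2+\frac{1-\bar\zeta\xi}r\Big|\qquad(\xi\in\T).$$
Put $u=\log|g/g(\zeta)|$ on $\T$, and let $\mathsf P$ denote the Poisson integral. The logarithm of the last expression is positive and harmonic in $\xi\in\D$, so $\mathsf P[u^+](z)\le\log(3\sqrt2)$. Since
$$-\log2\le\log|g(z)/g(\zeta)|=\log|U_g(z)|+\mathsf P[u^+](z)-\mathsf P[u^-](z),$$
we get $\mathsf P[|u|](z)\le C$ and $|U_g(z)|\ge1/C$. The first bound, at $z=(1-r)\zeta$, gives \eqref{s2}. By the second, $\theta$ extends by reflection to the disk $|z-\zeta|<r$ and is bounded there by $C$. Cauchy's estimate gives \eqref{s3}.
\end{proof}

\subsection{Averaging at a variable scale}

Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with integral $1$. For a $\frac12$-Lipschitz function $r:\T\to[0,\frac12]$ put
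$$T_rv(\zeta):=\int v(\zeta e^{isr(\zeta)})\chi(s)\,ds .$$
If $r$ is as in Lemma \ref{scale}, differentiating the kernel $r(e^{ix})^{-1}\chi\big((y-x)/r(e^{ix})\big)$ in $x$ shows that $T_rv$ is smooth on $\{r>0\}$, with
\begin{equation}\label{der}
|(T_rv)^{(j)}(\zeta)|\le Cr(\zeta)^{-j}\sup_{B(\zeta,r(\zeta))}|v|\qquad(j=1,2).
\end{equation}

\begin{lem}\label{energy}
Let $v\in\cV_M$. Then $T_rv\in\cV_{CM}$ for every $\frac12$-Lipschitz $r:\T\to[0,\frac12]$. Moreover, for $\zeta\in\T$ and $0<\delta\le1$,
\begin{equation}\label{tail}
\int_{B(\zeta,\delta)}v\,dm\cdot\int_{|\xi-\zeta|\ge2\delta}\frac{\log(1/v(\xi))}{|\xi-\zeta|^2}\,dm(\xi)\le C(1+M).
\end{equation}
\end{lem}

\begin{proof}
The maps $\phi_s(\zeta)=\zeta e^{isr(\zeta)}$, $|s|\le1$, are uniformly bi-Lipschitz homeomorphisms of $\T$. The function $k(a,b)=a\log(a/b)+b\log(b/a)$ is jointly convex. By Jensen's inequality and a change of variables,
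$$\cE(T_rv)\le\int\cE(v\circ\phi_s)\chi(s)\,ds\le C\cE(v).$$
In the same way, $\int\log(1/T_rv)\,dm\le C\int\log(1/v)\,dm$.

For $0<a,b\le1$ we have $a\log(1/b)\le k(a,b)+1$. Take $a=v(\eta)$ and $b=v(\xi)$, divide by $|\xi-\zeta|^2$, and integrate over $\eta\in B(\zeta,\delta)$ and $|\xi-\zeta|\ge2\delta$. On this set $|\xi-\eta|\le\frac32|\xi-\zeta|$, and \eqref{tail} follows.
\end{proof}

We shall use a standard local estimate. Let $h$ be outer and $u=\log|h|$. Suppose that $u$ is smooth on $B(\zeta,\delta)$, $\delta\le1$, with $|u^{(j)}|\le A\delta^{-j}$ there for $j=1,2$. Then $h$ is smooth on $\T$ near $\zeta$, and
\begin{equation}\label{logder}
\Big|\frac{h'(\zeta)}{h(\zeta)}\Big|\le\frac{CA}\delta+2\int_{|\xi-\zeta|>\delta}\frac{|u(\xi)-u(\zeta)|}{|\xi-\zeta|^2}\,dm(\xi).
\end{equation}
Indeed, the derivative of the conjugate function of $u$ at $\zeta$ is the principal value of $2\int(u(\zeta)-u(\xi))|\xi-\zeta|^{-2}dm(\xi)$. Taylor's formula bounds the part over $B(\zeta,\delta)$.

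\begin{lem}\label{smooth}
Let $r$ be as in Lemma \ref{scale}, let $v\in\cV_M$ and $w=T_rv$, and let $H$ be outer with $|H|^2=w$. If $r(\zeta)>0$, then
$$\Big|\frac{H'(\zeta)}{H(\zeta)}\Big|+\int_{|\xi-\zeta|\ge2r(\zeta)}\frac{|\log v(\xi)|+|\log w(\xi)|}{|\xi-\zeta|^2}\,dm(\xi)\le\frac{C_M}{r(\zeta)w(\zeta)^2}.$$
In particular $|(H^4)'|\le C_M/r$.
\end{lem}

\begin{proof}
Note that $0<w(\zeta)\le1$. Put $\delta=c\,r(\zeta)w(\zeta)$. By \eqref{der}, if $c\le1/2$ is a small enough constant, then on $B(\zeta,2\delta)$ we have $w\ge w(\zeta)/2$ and $|(\log w)^{(j)}|\le C\delta^{-j}$ for $j=1,2$. Applying \eqref{tail} to $w$, we get
$$\int_{|\xi-\zeta|\ge2\delta}\frac{|\log w(\xi)|}{|\xi-\zeta|^2}\,dm(\xi)\le\frac{C_M}{\delta w(\zeta)}.$$
This bounds the term containing $\log w$. Together with $|\log w(\zeta)|\le1/w(\zeta)$ and \eqref{logder}, it also bounds $H'/H$. For the remaining term, apply \eqref{tail} to $v$ with radius $r(\zeta)$, using $\int_{B(\zeta,r(\zeta))}v\,dm\ge r(\zeta)w(\zeta)/C$.
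\end{proof}

\subsection{Conclusion}

In each part below, $r$ is the function attached to $g$ by Lemma \ref{scale}.

\emph{Proof of {\rm(a)}.} Use one gauge $\sigma$ for all $g\in\cG$. By \eqref{s1}, \eqref{s3} and Lemma \ref{mult}, the function $g/\theta=g\bar\theta$ has gauge $C\sigma$ on $\T$. By \eqref{carl}, $D(g/\theta)\le D(g)$.

\emph{Proof of {\rm(b)}.} Let $w=T_r(|g|^2)$. By \eqref{s1}, $|g-g(\zeta)|\le|g(\zeta)|/2$ on $B(\zeta,r(\zeta))$. With \eqref{der}, this gives
\begin{equation}\label{comp}
\tfrac14|g|^2\le w\le\tfrac94|g|^2,\qquad|(\log w)^{(j)}|\le Cr^{-j}\quad(j=1,2).
\end{equation}
Let $h_\eps$ be the outer function, positive at $0$, with modulus $(w/(w+\eps))^N$. Then $|h_\eps|\le C_\eps|g|^N$, and $h_\eps\to1$ in $\D$ by dominated convergence. We have $\log|h_\eps|=\Phi(\log w)$, where $\Phi(x)=-N\log(1+\eps e^{-x})$ satisfies $|\Phi'|,|\Phi''|\le N$. From \eqref{comp}, \eqref{s2} and \eqref{logder} we deduce
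$$|h_\eps'|\le C_N|h_\eps|/r .$$
By Lemma \ref{mult}, the functions $gh_\eps^2$ have a common gauge. Also $|h_\eps|\le C_\eps\sigma(r)$ and $|h_\eps'|\le C_\eps\sigma(r)/r$. Use the second bound when $|\xi-\zeta|\le r(\zeta)$, and the first otherwise. This shows that $h_\eps$ has gauge $C_\eps\sigma$.

It remains to bound the Dirichlet integrals. With $\Psi(x)=\min\{x,x^2\}$, we have
$$k(a,b)\asymp\max\{a,b\}\,\Psi(|\log(a/b)|),\qquad\Psi(x+y)\le4\Psi(x)+4\Psi(y).$$
The function $\Phi$ is $N$-Lipschitz, $|gh_\eps^2|^2\le|g|^2\le4w$ and $|h_\eps|^2\le w/\eps$. Hence
$$\cE(|gh_\eps^2|^2)\le C_N\big(\cE(|g|^2)+\cE(w)\big),\qquad\cE(|h_\eps|^2)\le C_N\eps^{-1}\cE(w).$$
Lemma \ref{energy} gives $\cE(w)\le CD(g)$. The second term of \eqref{carl} is no larger for $gh_\eps^2$ than for $g$. Thus $D(gh_\eps^2)\le C_ND(g)$ and $h_\eps\in\cA$.

\emph{Proof of {\rm(c)}.} Take $T=T_r$. Then \eqref{Tprop} follows from \eqref{comp} and the definition of $T_r$. Let $v\in\cV_M$ and $H=H[v]$. By Lemma \ref{energy} and \eqref{carl}, $\|H\|_\infty\le1$ and $D(H)\le CM$. So $D(gH^5)$ is bounded uniformly in $v$. By Lemma \ref{smooth}, $|(H^5)'|\le C_M/r$, and Lemma \ref{mult} provides a common gauge.

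\emph{Proof of {\rm(d)}.} Let $v=|F|^2$, $w=Tv$ and $W=H_\Delta F_{\T\setminus\Delta}$. Since $r=0$ on $E$, we have $2r\le d(\cdot,E)$, and $r1_\Delta$ is $\frac12$-Lipschitz. Now $|W|^2=T_{r1_\Delta}v$. So Lemma \ref{energy} bounds $D(W)$, and hence $D(gH^4W)$, independently of $\Delta$.

Put $\Gamma=\T\setminus(E\cup\Delta)$. Define $\vartheta=W/H$ on $\Delta$ and $\vartheta=W/F$ on $\Gamma$. On each component of $\T\setminus E$, the function $\vartheta$ agrees with an outer function which is unimodular on that component. The logarithm of the modulus of this outer function is bounded in absolute value by $|\log v|+|\log w|$. By \eqref{unim} and Lemma \ref{smooth}, $|\vartheta'|\le C/(rw^2)$. Since $|H|^4=w^2$, we get
$$|(H^4\vartheta)'|+|(H^5\vartheta)'|\le C/r,$$
with $C$ independent of $\Delta$. Finally, a.e.\ on $\T$,
$$gH^4W=g\cdot(H^5\vartheta1_\Delta)+gF\cdot(H^4\vartheta1_\Gamma).$$
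Apply Lemma \ref{mult} to both terms, using a gauge for $g$ and $gF$ which majorizes $\sigma$. We obtain a gauge for $gH^4W$ which does not depend on $\Delta$. Theorem \ref{tech} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BA} H. Bahajji-El Idrissi and H. El Azhar, \emph{Analytic Besov spaces, approximation, and closed ideals}, Canad. Math. Bull., published online 2022.

\bibitem{BE} H. Bahajji-El Idrissi and O. El-Fallah, \emph{Approximation in spaces of analytic functions}, Studia Math. 255 (2020), 209--217.

\bibitem{Bou1} B. Bouya, \emph{Closed ideals in some algebras of analytic functions}, Canad. J. Math. 61 (2009), 282--298; arXiv:0802.0890.

\bibitem{Bou2} B. Bouya, \emph{Closed ideals in analytic weighted Lipschitz algebras}, Adv. Math. 219 (2008); arXiv:0802.0892.

\bibitem{BC} L. Brown and W. Cohn, \emph{Some examples of cyclic vectors in the Dirichlet space}, Proc. Amer. Math. Soc. 95 (1985), 42--46.

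\bibitem{Car} L. Carleson, \emph{A representation formula for the Dirichlet integral}, Math. Z. 73 (1960), 190--196.

\bibitem{CFG} B. Chen, X. Fang and F. Guo, \emph{The Brown--Shields conjecture: two approximation theorems and a counterexample}, arXiv:2611.16997 (2026).

\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford, \emph{A primer on the Dirichlet space}, Cambridge University Press, 2014.

\bibitem{Kor} B. I. Korenblum, \emph{Invariant subspaces of the shift operator in a weighted Hilbert space}, Mat. Sb. 89 (1972), 110--137.

\bibitem{Mal} B. Malman, \emph{Polar Carleson zero set preventing Dirichlet cyclicity}, arXiv:2611.32235 (2026).

\bibitem{Mat} A. Matheson, \emph{Approximation of analytic functions satisfying a Lipschitz condition}, Michigan Math. J. 25 (1978), 289--298.

\bibitem{RS} S. Richter and C. Sundberg, \emph{Multipliers and invariant subspaces in the Dirichlet space}, J. Operator Theory 28 (1992), 167--186.

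\bibitem{Rud} W. Rudin, \emph{A generalization of a theorem of Frostman}, Math. Scand. 21 (1967), 136--143.

\bibitem{Shi} N. A. Shirokov, \emph{Analytic functions smooth up to the boundary}, Lecture Notes in Math. 1312, Springer, 1988.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Tam} P. M. Tamrazov, \emph{Contour and solid structure properties of holomorphic functions of a complex variable}, Russian Math. Surveys 28 (1973), 141--173.

\bibitem{TW} B. A. Taylor and D. L. Williams, \emph{Ideals in rings of analytic functions with smooth boundary values}, Canad. J. Math. 22 (1970), 1266--1283.

\end{thebibliography}

\end{document}
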